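# A short proof of the Shulman–Skalski theorem on residually finite-dimensional crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman and Skalski characterised the amenable actions of discrete groups whose crossed products are residually finite-dimensional. We give a short, elementary proof of their theorem, with all four conditions and no countability or unitality assumption. The main step is an exact identity: modulo an invariant ideal of finite codimension, the conditional expectation of a finitely supported element is a compression of its image in a finite-dimensional representation. The same argument proves their theorem on étale groupoids.

## 1. Introduction

Throughout, $\alpha$ is an action of a discrete group $G$ on a nonzero C\*-algebra $A$, and $A\rtimes G$ is the full crossed product. A C\*-algebra is *residually finite-dimensional* (RFD) if its finite-dimensional representations separate its points. A group is *maximally almost periodic* (MAP) if its finite-dimensional unitary representations separate its points.

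We follow the conventions of [SS]. Representations of $A$ may be degenerate, and are called finite-dimensional when their essential space is. A state is finite-dimensional if its GNS representation is, and two states are equivalent if their GNS representations are unitarily equivalent. A primitive ideal is finite-dimensional if it has finite codimension.

We call a primitive ideal, state or representation **periodic** if it is finite-dimensional and has a finite $G$-orbit. Orbits of states and representations are always taken modulo equivalence.

**Theorem 1** (Shulman–Skalski [SS, Theorem A]). *If $\alpha$ is amenable, the following are equivalent.*

- (i) *$A\rtimes G$ is RFD.*
- (ii) *$G$ is MAP, and the periodic primitive ideals are dense in $\operatorname{Prim}(A)$.*
- (iii) *$G$ is MAP, and every pure state of $A$ is a weak\* limit of periodic states.*
- (iv) *$G$ is MAP, and every representation of $A$ is a direct summand of a representation which is a pointwise strong operator limit of periodic representations.*

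*In (iii) and (iv) one may equivalently require the orbits to be trivial.*

### Previous work

The case $A=\mathbb C$ is due to Bekka and Bekka–Louvet [Be, BL]. They approximate the canonical trace by normalised characters of tensor powers. Tomiyama [To] treated commutative $A$ and virtually abelian $G$. For trivial $G$, conditions (iii) and (iv) go back to Exel and Loring [EL].

For countable $G$ and separable unital $A$, Rainone [Ra, Theorem 3.5(1)] proved that $A\rtimes_rG$ is RFD if and only if $C^*_r(G)$ is RFD and finite-dimensional covariant representations determine the norm of $A$. His proof embeds $A\rtimes_r G$ in $(\prod M_{k_n})\otimes_{\min}C_r^*(G)$. Deducing (ii)⇒(i) from this, in his setting, takes three further steps: showing that $G$ itself is amenable, applying the Bekka–Louvet theorem, and passing from periodic ideals to covariant representations.

The only complete proof of Theorem 1 that I know is the one in [SS].

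### What is new

The contribution of this paper is the proof. Let $\mathcal I$ be the set of closed $G$-invariant ideals of finite codimension in $A$. We compare every condition of Theorem 1 with
$$\bigcap_{I\in\mathcal I}I=0. \tag{R}$$
The main tools of [SS] are replaced as follows.

| Step | In [SS] | Here |
|---|---|---|
| Constructing covariant pairs | Projective representations of stabilisers, cancellation of the cocycle, induction to $G$ | $A$ and $G$ act on the vector space $A/I$ |
| Separating points of $A\rtimes G$ | A trace formula for the induced representations, followed by character estimates | The exact identity (1) |
| Conditions (iii) and (iv) | Fell's theorem on weak containment, Milman's theorem, Hadwin's nonseparable Voiculescu theorem | Hahn–Banach and Gram–Schmidt |

None of the theorems discussed under "Previous work" is used. In particular, the case $A=\mathbb C$ is reproved, and we never need to know that $G$ is amenable.

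The proof also gives slightly more. Lemma 6 shows that passing to a direct summand in (iv) is unnecessary on every infinite-dimensional Hilbert space. In [SS, §3.1] this is proved when both $A$ and the space are separable.

Some ideas are borrowed. Lemma 2 is an exact version of the tensor power trick of [Be, BL]. Lemma 3 is the standard implementation of trace-preserving automorphisms, used for matrix algebras in [Ra, §3]. Lemma 6 adapts the argument of [EL], using matrix states and weak operator limits as Hartz does in [Ha].

### Standard facts

Besides basic C\*-algebra theory, we use two facts about crossed products.

**(F1)** The finite sums $\sum a_gu_g$ are dense in $A\rtimes G$, which contains $A=Au_e$. A *covariant pair* $(\pi,U)$ consists of a representation of $A$ and a unitary representation of $G$ on the same space, with $U_g\pi(a)U_g^*=\pi(\alpha_g(a))$. Each pair defines a representation $au_g\mapsto\pi(a)U_g$ of $A\rtimes G$, and every nondegenerate representation arises in this way.

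**(F2)** The map $\sum a_gu_g\mapsto a_e$ extends to a conditional expectation $E\colon A\rtimes G\to A$. If $\alpha$ is amenable, then $E$ is faithful: $E(x^*x)=0$ implies $x=0$. Indeed, the full and reduced crossed products then agree [AD, Proposition 4.8], and $E$ is faithful on the reduced one [BO, Proposition 4.1.9].

As in [SS], amenability enters only through (F2).

## 2. The crossed product

**Lemma 2.** *Let $G$ be MAP and let $F\subset G\setminus\{e\}$ be finite. There are a finite-dimensional unitary representation $\sigma$ of $G$ and a unit vector $\xi$ such that $\langle\sigma(g)\xi,\xi\rangle=0$ for all $g\in F$.*

*Proof.* Matrix coefficients multiply under tensor products, so it suffices to treat $F=\{g\}$. Choose a finite-dimensional unitary representation $\theta$ and a unit vector $v$ with $\theta(g)v=zv$ and $z\neq1$. Some positive power of $z$ lies in the closed left half-plane. After passing to a tensor power of $(\theta,v)$, we may therefore assume $\operatorname{Re}z\le0$. Put
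$$\sigma=\theta\oplus\bar\theta\oplus1,\qquad \xi=\big(v,\ \bar v,\ \sqrt{-2\operatorname{Re}z}\,\big).$$
Then $\langle\sigma(g)\xi,\xi\rangle=z+\bar z-2\operatorname{Re}z=0$. Now normalise $\xi$. ∎

**Lemma 3.** *For each $I\in\mathcal I$ there is a covariant pair $(\pi,U)$ on a finite-dimensional space with $\ker\pi=I$.*

*Proof.* The algebra $A/I$ is a finite direct sum of matrix algebras. Let $\operatorname{Tr}$ be the trace on it which equals $1$ on every minimal projection. Every automorphism preserves $\operatorname{Tr}$, and is therefore unitary for the inner product $\langle b,c\rangle=\operatorname{Tr}(c^*b)$. Let $\pi(a)$ be left multiplication by $a+I$, and let $U_g$ be the automorphism of $A/I$ induced by $\alpha_g$. Then $U_g\pi(a)=\pi(\alpha_g(a))U_g$ and $\ker\pi=I$. ∎

**Proposition 4.** *Suppose that $E$ is faithful. Then $A\rtimes G$ is RFD if and only if $G$ is MAP and (R) holds.*

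*Proof.* Suppose that $A\rtimes G$ is RFD, and let $(\pi,U)$ range over the covariant pairs on finite-dimensional spaces. The ideals $\ker\pi$ belong to $\mathcal I$ and have zero intersection, so (R) holds. If $g\ne e$ and $0\ne a\in A$, then $au_g-a\neq0$. Hence $\pi(a)(U_g-1)\neq0$ for some pair, so $U_g\ne1$. Thus $G$ is MAP.

Conversely, suppose that $G$ is MAP and (R) holds. For $y\in A\rtimes G$ put $\|y\|_{\rm fd}=\sup_\Pi\|\Pi(y)\|$, where $\Pi$ ranges over the finite-dimensional representations. This is a C\*-seminorm dominated by the norm. Fix $I\in\mathcal I$ and take $(\pi,U)$ from Lemma 3.

Given a finite sum $y=\sum_{g\in F}a_gu_g$, take $(\sigma,\xi)$ from Lemma 2 for the set $F\setminus\{e\}$. The covariant pair $(\pi\otimes1,\,U\otimes\sigma)$ defines a finite-dimensional representation $\Pi$ of $A\rtimes G$. Compressing by the isometry $V\eta=\eta\otimes\xi$ gives
$$V^*\Pi(y)V=\sum_{g\in F}\langle\sigma(g)\xi,\xi\rangle\,\pi(a_g)U_g=\pi(E(y)). \tag{1}$$
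Therefore
$$\|\pi(E(y))\|\le\|y\|_{\rm fd}$$
for all finite sums $y$, and by continuity for all $y\in A\rtimes G$.

If $\|x\|_{\rm fd}=0$, then taking $y=x^*x$ shows that $E(x^*x)\in I$. This holds for every $I\in\mathcal I$, so $E(x^*x)=0$ by (R). Since $E$ is faithful, $x=0$. ∎

## 3. Periodic ideals, states and representations

In the next two lemmas the action is arbitrary.

**Lemma 5.** *A primitive ideal is periodic if and only if it contains some $I\in\mathcal I$. A state, or a finite-dimensional representation, is periodic if and only if it vanishes on some $I\in\mathcal I$.*

*Proof.* Let $J$ be a periodic primitive ideal or the kernel of a periodic representation. Then $J$ has finite codimension and finitely many translates, so $\bigcap_g\alpha_g(J)\in\mathcal I$.

Conversely, let $I\in\mathcal I$. The properties of containing $I$ and of vanishing on $I$ are preserved by translation, and so is the essential space of a representation. The finite-dimensional algebra $A/I$ has finitely many ideals, and finitely many classes of representations in each finite dimension. So the orbits in question are finite.

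Finally, a state vanishes on $I$ exactly when its GNS representation does. In that case the GNS representation is a cyclic representation of $A/I$, and hence finite-dimensional. So the assertion for states follows from the one for representations. ∎

**Lemma 6.** *If (R) holds, every representation $\rho$ of $A$ on an infinite-dimensional Hilbert space $H$ is a pointwise strong operator limit of finite-dimensional representations on $H$ with trivial orbits.*

*Proof.* Let $\mathcal F$ be the class of representations $\pi$ of $A$ which belong to a covariant pair on a finite-dimensional space $H_\pi$. It is closed under finite direct sums and contains the zero representation on $\mathbb C$. By Lemma 3 and (R), it separates the points of $A$. Adjoin a new unit to $A$, and extend all representations unitally to the resulting algebra $\tilde A$. Then $\mathcal F$ separates the points of $\tilde A$.

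Fix orthonormal vectors $\xi_1,\dots,\xi_n\in H$. The amplifications $\pi^{(n)}$, for $\pi\in\mathcal F$, separate the points of $M_n(\tilde A)$, and their vector states form a convex set $S$. This set is weak\* dense in the state space of $M_n(\tilde A)$. Otherwise the Hahn–Banach theorem would give a self-adjoint element $d$ and a state $\varphi$ with $\varphi(d)<0\le\psi(d)$ for all $\psi\in S$. But then $\pi^{(n)}(d)\ge0$ for all $\pi\in\mathcal F$, so $d\ge0$, a contradiction.

Approximate the vector state of $\rho^{(n)}$ at $n^{-1/2}(\xi_1,\dots,\xi_n)$ by elements of $S$, and evaluate on matrices with one nonzero entry. We obtain a net of representations $\pi_i\in\mathcal F$ and vectors $\eta_1^i,\dots,\eta_n^i\in H_{\pi_i}$ such that
$$\langle\pi_i(a)\eta^i_k,\eta^i_j\rangle\longrightarrow\langle\rho(a)\xi_k,\xi_j\rangle\qquad(a\in\tilde A,\ 1\le j,k\le n). \tag{2}$$
For $a=1$ this says that the Gram matrices of $\eta^i_1,\dots,\eta^i_n$ tend to the identity. So Gram–Schmidt applies for large $i$ and moves the vectors by amounts tending to $0$. We may thus assume that they are orthonormal.

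Since $H$ is infinite-dimensional, there are isometries $W_i\colon H_{\pi_i}\to H$ with $W_i\eta^i_j=\xi_j$ for all $j$. The representation $W_i\pi_i(\cdot)W_i^*$ of $A$ is a copy of $\pi_i$ plus a zero representation, so it is finite-dimensional and has trivial orbit. By (2), its matrix coefficients on $\operatorname{span}(\xi_1,\dots,\xi_n)$ converge to those of $\rho$.

This span is an arbitrary finite-dimensional subspace of $H$. Hence $\rho$ is a pointwise weak operator limit of a net $(\rho_\lambda)$ of finite-dimensional representations with trivial orbits. The convergence is automatically strong, because for $a\in A$ and $\zeta\in H$,
$$\|\rho_\lambda(a)\zeta-\rho(a)\zeta\|^2=\langle\rho_\lambda(a^*a)\zeta,\zeta\rangle-2\operatorname{Re}\langle\rho_\lambda(a)\zeta,\rho(a)\zeta\rangle+\|\rho(a)\zeta\|^2\longrightarrow0.\qquad∎$$

### Proof of Theorem 1

By Proposition 4 and (F2), condition (i) says that $G$ is MAP and (R) holds. We may therefore assume that $G$ is MAP, and show that each of (ii)–(iv) is equivalent to (R).

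**(R)⇔(ii).** Every closed ideal is the intersection of the primitive ideals containing it. By Lemma 5, the intersection of all periodic primitive ideals is therefore $\bigcap_{I\in\mathcal I}I$. A set of primitive ideals is dense exactly when its intersection is zero.

**(R)⇒(iv).** Apply Lemma 6 to the direct sum of countably many copies of the given representation. This yields approximants with trivial orbits.

**(iv)⇒(iii).** Let $\omega$ be a state. Applying (iv) to its GNS representation, we get periodic representations $\rho_\lambda$ and a unit vector $\xi$ such that $\omega_\lambda=\langle\rho_\lambda(\cdot)\xi,\xi\rangle$ converges weak\* to $\omega$. Since $\|\omega_\lambda\|\le1$ and the norm is weak\* lower semicontinuous, $\|\omega_\lambda\|\to1$. The states $\omega_\lambda/\|\omega_\lambda\|$ thus converge to $\omega$, and they are periodic by Lemma 5.

**(iii)⇒(R).** By Lemma 5, all periodic states vanish on $\bigcap_{I\in\mathcal I}I$. By (iii), so do all pure states. Hence this ideal is zero.

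**Trivial orbits in (iii).** By Lemma 5, a periodic state is a state of $A/I$ for some $I\in\mathcal I$, so it is a limit of faithful states of $A/I$. The group $G$ permutes these faithful states. They are all equivalent, since each of their GNS representations is $A/I$ acting on itself by left multiplication, and so contains each irreducible representation with the same multiplicity. Thus their orbits are trivial. ∎

## 4. The groupoid theorem

Lemma 2 also proves the other principal result of [SS]. Let $\mathcal G$ be a second countable, locally compact, Hausdorff étale groupoid with unit space $X$. A point of $X$ is *periodic* if its orbit is finite.

We use the analogues of (F1) and (F2); see [Si] and [ADR, Proposition 6.1.8]. Every \*-representation of $C_c(\mathcal G)$ extends to $C^*(\mathcal G)$, which contains $C_0(X)$. Restriction of functions to $X$ extends to a conditional expectation $E\colon C^*(\mathcal G)\to C_0(X)$, and $E$ is faithful when $\mathcal G$ is amenable.

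**Theorem 7** ([SS, Theorem C]). *Let $\mathcal G$ be amenable. If $C^*(\mathcal G)$ is RFD, then the periodic points are dense in $X$. If the periodic points with MAP isotropy group are dense in $X$, then $C^*(\mathcal G)$ is RFD.*

*Proof.* Let $\Pi$ be a finite-dimensional representation of $C^*(\mathcal G)$. Then $\ker\Pi\cap C_0(X)=C_0(X\setminus Y)$ for a finite set $Y$. Suppose that some $\gamma\in\mathcal G$ has $r(\gamma)\in Y$ and $s(\gamma)\notin Y$. Choose $f\in C_c(\mathcal G)$ with $f(\gamma)=1$, supported in an open bisection inside $s^{-1}(X\setminus Y)$. Then $f^**f\in C_0(X\setminus Y)$, so $\Pi(f)=0$, and hence $f*f^*\in C_0(X\setminus Y)$. This contradicts $(f*f^*)(r(\gamma))=1$.

So $Y$ is invariant and consists of periodic points. If $C^*(\mathcal G)$ is RFD, the union of these sets $Y$ is dense. This proves the first assertion.

For the second, let $x\in X$ have finite orbit $O$ and MAP isotropy group $\Gamma$. Given $f\in C_c(\mathcal G)$, take $(\sigma,\xi)$ from Lemma 2 for the group $\Gamma$ and the finite set $(\Gamma\cap\operatorname{supp}f)\setminus\{x\}$. For each $y\in O$ choose an arrow $\gamma_y$ from $x$ to $y$, with $\gamma_x=x$. Let $e_{y,y'}$ be the matrix units on $\ell^2(O)$, and put
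$$T_\gamma=e_{r(\gamma),s(\gamma)}\otimes\sigma\big(\gamma_{r(\gamma)}^{-1}\,\gamma\,\gamma_{s(\gamma)}\big)\qquad\text{for }\gamma\in s^{-1}(O)=r^{-1}(O).$$
Then $T_\gamma^*=T_{\gamma^{-1}}$. The product $T_\gamma T_{\gamma'}$ equals $T_{\gamma\gamma'}$ for composable arrows and is $0$ otherwise. Since $s^{-1}(O)$ is closed and discrete, the sum $\Pi(h)=\sum_\gamma h(\gamma)T_\gamma$ is finite for every $h\in C_c(\mathcal G)$. It therefore defines a finite-dimensional representation, and
$$\langle\Pi(f)(\delta_x\otimes\xi),\delta_x\otimes\xi\rangle=\sum_{\gamma\in\Gamma}f(\gamma)\langle\sigma(\gamma)\xi,\xi\rangle=f(x).$$

Hence $|f(x)|\le\|f\|_{\rm fd}$. If such points $x$ are dense, then $\|E(f)\|\le\|f\|_{\rm fd}$ on $C_c(\mathcal G)$, and by continuity on $C^*(\mathcal G)$. So $\|b\|_{\rm fd}=0$ implies $E(b^*b)=0$, and thus $b=0$. ∎
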